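\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[DIV=10]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Ff}{\mathrm{F}}
\newcommand{\fl}{{\overline{\mathbb{F}}_\ell}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ra}{\rightarrow}
\newcommand{\sra}{\twoheadrightarrow}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\irr}{\mathfrak{Irr}}
\newcommand{\ho}{\mathrm{Hom}}
\newcommand{\ed}{\mathrm{End}}
\newcommand{\ind}{\mathrm{ind}}
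\newcommand{\Z}{\mathrm{Z}}
\newcommand{\cc}{^{\mathfrak{c}}}
\newcommand{\pp}{\mathfrak{PP}}
\newcommand{\mt}{\mathrm{Mat}}
\newcommand{\fo}{\mathbf{1}}
\newcommand{\jac}{\mathbf{r}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ol}{\overline}

\title{The $\ell$-modular theta correspondence in type II\\ by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Droschl expressed the multiplicities in the $\fl$-modular theta correspondence for $(\GL_n,\GL_m)$ through the action of symmetric groups on partial permutations. We give a short proof of this formula. Permutations and partial permutations arise from counting modulo $\ell$ over the residue field, and the theory of intertwining operators is not needed. The proof covers every $\ell$ prime to the residue cardinality $q$ and all $n\equiv m$ modulo the order of $q$ in $\fl$. This congruence is absent from the original statement, but it cannot be dropped: we show that the formula is false for all other $n,m\ge1$.
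\end{abstract}

\section{Introduction}
Throughout, $\Ff$ is a non-archimedean local field with residue field $\Fq$ of characteristic $p$, $\ell\neq p$ is a prime, and $d$ is the multiplicative order of $q$ modulo $\ell$. Write $G_n=\GL_n(\Ff)$, let $\irr_n$ be the set of its irreducible smooth $\fl$-representations, and let $S(X)$ denote the locally constant, compactly supported $\fl$-valued functions on a space $X$. The group $G_n\times G_m$ acts on $\omega_{n,m}=S(\mt_{n,m}(\Ff))$ by $((g,h)f)(x)=f(g^{-1}xh)$. The theta correspondence in type II is the study of the spaces
\[\ho(\omega_{n,m},\pi\otimes\pi'),\qquad \pi\in\irr_n,\ \pi'\in\irr_m.\]
For complex coefficients and $n\le m$, M\'inguez \cite{Min08} showed that every $\pi$ has exactly one partner $\pi'$, as conjectured by Howe \cite{How79}, and that it occurs with multiplicity one. Modulo $\ell$ both statements fail. Moss and Trias \cite{MT} obtained a substitute on the level of Bernstein centers, and Droschl \cite{Dro26} gave a formula for the multiplicities, which we now recall.

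The simple $\fl[S_a]$-modules $D_\lambda$ are indexed by the $\ell$-regular partitions $\lambda$ of $a$, those in which no part occurs $\ell$ times (they are called $\ell$-restricted in \cite{Dro26}). Let $\pp_{a,b}$ be the set of \emph{partial permutations}, that is, of $a\times b$ matrices of zeros and ones with at most one $1$ in each row and column. For $\ell$-regular partitions $\lambda$ of $a\geq 0$ and $\mu$ of $b\geq 0$ put
\begin{equation}\label{E:d}
d_{\lambda,\mu}=\dim\ho_{S_a\times S_b}(\fl[\pp_{a,b}],D_\lambda\otimes D_\mu),\qquad d_\emptyset=0.
\end{equation}
The link with $p$-adic groups is the representation $\Pi_a=S(G_{ad}/P_{d,\ldots,d})$ on a partial flag variety. Our proof is organized around the following statement.

\begin{mainthm}\label{T:A}
There is an isomorphism of algebras $\fl[S_a]\cong\ed(\Pi_a)$, and with respect to it
\[\ho(\omega_{ad,bd},\Pi_a\otimes\Pi_b)\cong\fl[\pp_{a,b}]\]
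as representations of $S_a\times S_b$.
\end{mainthm}

The first assertion is \cite[Theorem 2]{Dro26}. It leads to a labelling of the irreducible subrepresentations of $\Pi_a$ by $\ell$-regular partitions. The \emph{skeleton} $\sk(\pi,\pi')$ of \cite{Dro26} is defined by a recursion, recalled in Section \ref{S:final}. One removes from $\pi$ and $\pi'^\lor$ their so-called reduced parts, returning $\emptyset$ if these do not match, applies a Fourier transform, and repeats. If the process arrives at subrepresentations of $\Pi_a$ and $\Pi_b$, it returns their labels. The main theorem of \cite{Dro26} is the following formula.

\begin{mainthm}\label{T:B}
Let $\pi\in\irr_n$ and $\pi'\in\irr_m$, where $n\equiv m \bmod d$. Then
\[\dim\ho(\omega_{n,m},\pi\otimes\pi')=d_{\sk(\pi,\pi')}.\]
\end{mainthm}

In \cite[Theorem 3]{Dro26} it is asserted for all $n,m$. We do not prove that assertion, because it is false: Theorem \ref{T:B} covers exactly the positive ranks in which the formula holds. (A convention for partitions of $0$ also needs correcting, see Remark \ref{R:dict}.) If $n\not\equiv m$, the recursion never returns a non-zero partition, so the predicted multiplicity is at most one. It is zero whenever the two reduced parts have different degrees. Both predictions fail.

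\begin{mainthm}\label{T:C}
\begin{enumerate}
\item For all $n,m\ge1$ with $n\not\equiv m\bmod d$ there is an irreducible quotient $\pi\otimes\pi'$ of $\omega_{n,m}$ such that the reduced parts of $\pi$ and $\pi'^\lor$ have different degrees.
\item Let $d>1$, $n=ad$ and $m=bd+1$ with $a,b\ge1$. Then $\pi'=S(\mathbb{P}^{m-1}(\Ff))/\fl$ is irreducible and $\dim\ho(\omega_{n,m},\fo_n\otimes\pi')\ge\min(a,b)$, where $\fo_n$ is the trivial representation.
\end{enumerate}
\end{mainthm}

The only earlier proof of Theorem \ref{T:B} that we know is the one in \cite{Dro26}. It rests on the intertwining operators of \cite{Dat05}, on a computation of their poles, and on the analysis of $\omega_{n,m}$ in \cite{Dro25}. We use none of these. The group $\GL_{ad}(\Fq)$ contains a subgroup $(\ZZ/\ell\ZZ)^a$ which fixes exactly $a!$ flags of type $(d,\ldots,d)$. Modulo $\ell$, an invariant sum over all flags only sees the fixed ones, and this gives both parts of Theorem \ref{T:A}. The reduced parts are removed by one adjunction formula, Proposition \ref{P:adj}, applied once on each side. The arguments are the same for all $\ell$ and $d$.

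Several ingredients come from earlier work. We take from \cite{Dro26} the recursive strategy, the decomposition into saturated and reduced parts together with the idea of its proof, the Fourier step (which goes back to \cite{Min08}), and the use of integrals over block triangular matrices. Everything we need from that paper is proved here. Restriction to fixed points is the Brauer homomorphism, see \cite{Bro85}, and \cite{TV16} for $p$-adic groups. An analogue of $\ed(\Pi_a)\cong\fl[S_a]$ for Khovanov--Lauda--Rouquier algebras is due to Kleshchev and Muth \cite{KM17}, and our use of $\ho(-,\Pi_a)$ follows a classical pattern, cf.\ \cite{Gre78}. Proposition \ref{P:adj} combines Kudla's filtration \cite{Kud86,Min08} with zeta integrals, in the spirit of the results of \cite{FSX18,CLLTZ} on complex representations.

\section{The setup}
Let $\OO$ be the ring of integers of $\Ff$ and $\varpi$ a uniformizer. All representations are smooth and over $\fl$, and we refer to \cite{Vig96} for their basic theory.

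\subsection{The symmetric group}
We write $s_i$ for the simple transpositions, $\ge$ for the dominance order, and $M_\mu=\fl[S_a/S_\mu]$ for the Young permutation module of a partition $\mu$ of $a$. By \cite[\S\S11--12]{Jam78}, the module $D_\lambda$ is self-dual, occurs in $M_\lambda$, and occurs in $M_\mu$ only if $\lambda\ge\mu$. The group $S_a\times S_b$ acts on $\pp_{a,b}$ by $\gamma\mapsto w\gamma w'^{-1}$, with one orbit for each rank $r\le\min(a,b)$. Replacing each entry $1$ by an identity block of size $d$, we view permutations and partial permutations as matrices of size $ad\times ad$ and $ad\times bd$.

\subsection{Representations of $G_n$}
Let $\nu=\lvert\det\rvert$, so that $\nu^d=1$. A representation of $G_n$ has \emph{degree} $n$, and $G_0$ is the trivial group. We write $P_\alpha$ for the block upper triangular subgroup attached to a composition $\alpha$, $\ind$ for unnormalized induction, and $\times$ for normalized parabolic induction. For $\pi_i$ of degree $n_i$ put
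\[\pi_1*\pi_2=\ind_{P_{n_1,n_2}}^{G_{n_1+n_2}}(\nu^{n_2}\pi_1\otimes\pi_2)=\nu^{n_2/2}\pi_1\times\nu^{n_1/2}\pi_2.\]
Twisting by $\nu^{(1-n)/2}$ in each degree $n$ turns $*$ into $\times$, so the two products have the same formal properties.

Let $\pi\cc$ be the twist of $\pi$ by $g\mapsto{}^tg^{-1}$, and let $\pi^\natural=(\pi\cc)^\lor$. The functor $\natural$ is exact and contravariant, and $(\pi_1*\pi_2)^\natural\cong\pi_2^\natural*\pi_1^\natural$.

\begin{theorem}[Gelfand--Kazhdan]\label{T:GK}
If $\pi$ is irreducible, then $\pi^\natural\cong\pi$. Hence $\pi$ is a quotient of a representation $\xi$ if and only if it embeds in $\xi^\natural$.
\end{theorem}

See \cite[\S7]{BZ76} for characteristic $0$. The statement follows for every $\ell$, including $\ell=2$, since reduction modulo $\ell$ commutes with $\natural$ and is surjective on Grothendieck groups \cite[\S9]{MS14}.

\begin{theorem}[{\cite{Min12}}]\label{T:GJ}
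Let $\tau\in\irr_t$. As $f$ runs through $\omega_{t,t}$ and $c$ through the matrix coefficients of $\tau$, the formal series $\int_{G_t}f(g)c(g)X^{\mathrm{val}(\det g)}\,\mathrm{d}g$ are rational functions of $X$ with a common denominator.
\end{theorem}

The leading Laurent coefficient of this family at $X=1$ is a non-zero morphism $\omega_{t,t}\ra\tau\otimes\tau^\lor$.

For closed subgroups $G'\subseteq G\subseteq G_n$, the space of coinvariants $S(G/G')_G$ has dimension at most one. It is non-zero if and only if the $\fl$-valued modulus characters of $G$ and $G'$ agree on $G'$, see \cite[I.2]{Vig96}. If $\alpha=(\alpha_1,\ldots,\alpha_s)$ is a composition of $a$, the modulus character of $P_{d\alpha}$ is trivial. Thus
\[I_\alpha=\fo_{d\alpha_1}*\cdots*\fo_{d\alpha_s}=S(G_{ad}/P_{d\alpha})\]
is self-dual. It is contained in $\Pi_a=I_{(1,\ldots,1)}$, and $\Pi_a\cc\cong\Pi_a$.

\subsection{The Geometric Lemma and words}
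We normalize the Jacquet functors $\jac_\alpha$ to be left adjoint to $*$. Thus $\jac_{n_1,n_2}$ is the functor of coinvariants under the unipotent radical, twisted by $\nu^{-n_2}\otimes 1$. The Geometric Lemma \cite{BZ77} keeps its usual form, and $\jac_{k-j,j}(\fo_k)=\nu^{-j}\otimes\fo_j$.

Call $(c_1,\ldots,c_n)\in(\ZZ/d\ZZ)^n$ a \emph{word} of a finite length representation $\xi$ if $\nu^{c_1}\otimes\cdots\otimes\nu^{c_n}$ is a constituent of $\jac_{1,\ldots,1}(\xi)$. The words of a product, with multiplicities, are the shuffles of the words of the factors. The word of $\fo_k$ is $(1-k,\ldots,-1,0)$. It contains the letter $0$ exactly $\lceil k/d\rceil$ times and the letter $1$ exactly $\lfloor k/d\rfloor$ times, which proves the following.

\begin{lemma}\label{L:letters}
In a word of $\fo_{k_1}*\cdots*\fo_{k_s}$ the letter $0$ occurs at least as often as the letter $1$, with equality if and only if $d$ divides every $k_i$.
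\end{lemma}

For $\xi$ of degree $ad$, let $\mult(\xi)$ be the multiplicity in $\xi$ of the word $(1,\ldots,d)^a$ of $\fo_{ad}$. It is additive in short exact sequences, and
\begin{equation}\label{E:mult}
\dim\ho(\xi,\Pi_a)\le\mult(\xi),\qquad \mult(I_\alpha)=\frac{a!}{\alpha_1!\cdots\alpha_s!}.
\end{equation}
The inequality follows from $\Pi_a\subseteq S(G_{ad}/P_{1,\ldots,1})$ and Frobenius reciprocity. The equality holds because a shuffle of the words $(1,\ldots,d)^{\alpha_i}$ equals $(1,\ldots,d)^a$ exactly when each successive period is taken from a single factor.

\subsection{Multisegments}
The Zelevinsky classification is needed only because the skeleton is defined in terms of it. We use the following part of \cite[\S\S8--9]{MS14}. Every irreducible representation has a unique supercuspidal support, and it equals $\Z(\mathfrak n)$ for a unique multisegment $\mathfrak n=\Delta_1+\cdots+\Delta_s$ with that support. Suppose that the support consists of characters of $G_1$. Let $\kappa$ be the partition conjugate to the one formed by the lengths of the $\Delta_i$, written in increasing order, so that its last part is $s$. Then the $\Z(\Delta_i)$ are characters, $\Z(\mathfrak n)$ is a constituent of $I(\mathfrak n)=\Z(\Delta_1)\times\cdots\times\Z(\Delta_s)$, and $\jac_\kappa(\Z(\mathfrak n))$ has a generic constituent.

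In degree $n$ put $\rho=\nu^{(n-1)/2}$. For $\mathfrak n=\sum_i[c_i-k_i+1,c_i]_\rho$ we have $I(\mathfrak n)=\nu^{c_1}\fo_{k_1}*\cdots*\nu^{c_s}\fo_{k_s}$. If $n=ad$ and $\lambda$ is a partition of $a$, we set $\Z(\lambda)=\Z(\sum_i[1,d\lambda_i]_\rho)$. It is a constituent of $I_\lambda$.

\begin{lemma}\label{L:Z}
Every constituent of $I_\lambda$ is of the form $\Z(\mu)$ with $\mu\ge\lambda$. Moreover, $\Z(\lambda)$ is self-dual.
\end{lemma}
\begin{proof}
Let $\Z(\mathfrak n)$ be a constituent, with $c_i,k_i,\kappa$ as above, and fix a generic constituent $\eta$ of $\jac_\kappa(\Z(\mathfrak n))$. A product of characters has a generic constituent only if all of them have degree at most one \cite[III.1]{Vig96}. So in both $\jac_\kappa(I(\mathfrak n))$ and $\jac_\kappa(I_\lambda)$, the representation $\eta$ comes from a term of the Geometric Lemma in which each factor gives at most one letter to each block.

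Computed in $I(\mathfrak n)$, the last block of $\eta$ has support $\nu^{c_1},\ldots,\nu^{c_s}$. Computed in $I_\lambda$, its support consists of trivial characters. Hence $I(\mathfrak n)=\fo_{k_1}*\cdots*\fo_{k_s}$. It has the same support as $I_\lambda$, so $d$ divides every $k_i$ by Lemma \ref{L:letters}, and $\Z(\mathfrak n)=\Z(\mu)$ for some $\mu$. The term of $\jac_\kappa(I_\lambda)$ containing $\eta$ is indexed by a matrix of zeros and ones with row sums $d\lambda$ and column sums $\kappa$. The first $j$ rows contain at most $\sum_i\min(j,\kappa_i)=d(\mu_1+\cdots+\mu_j)$ ones, so $\lambda\le\mu$.

It follows that $\Z(\lambda)$ is the only constituent of $I_\lambda$ which occurs in no $I_\mu$ with $\mu>\lambda$. Since all $I_\mu$ are self-dual, so is $\Z(\lambda)$.
\end{proof}

\subsection{Saturated and reduced representations}
An irreducible representation is \emph{saturated} if it embeds in a product $\fo_{k_1}*\cdots*\fo_{k_s}$ with $s\geq 0$. It is \emph{reduced} if it embeds in no $\fo_k*\xi$ with $k\ge1$. It does not matter whether $\xi$ is required to be irreducible, by Frobenius reciprocity and because Jacquet functors preserve finite length. By Theorem \ref{T:GK}, the saturated representations are also the irreducible quotients of products of trivial representations, and a reduced $\tau$ satisfies
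\begin{equation}\label{E:red}
\ho(\xi*\fo_k,\tau)=0\quad\text{for all $k\ge1$ and all smooth $\xi$.}
\end{equation}
For $\tau\in\irr_t$ and $\sigma$ of degree $m$, put $J_\tau(\sigma)=(\jac_{m-t,t}(\sigma)\otimes\tau^\lor)_{G_t}$, and $J_\tau(\sigma)=0$ if $t>m$. The functor $J_\tau$ is right exact, and $\ho(J_\tau(\sigma),\xi)=\ho(\sigma,\xi*\tau)$.

\begin{lemma}\label{L:dec}
Every irreducible $\sigma$ embeds in $\sigma_1*\tau$ for a unique saturated $\sigma_1=\Sat(\sigma)$ and a unique reduced $\tau=\Red(\sigma)$. The corresponding surjection $\tau*\sigma_1\sra\sigma$ induces $J_\tau(\tau*\sigma_1)\cong J_\tau(\sigma)\cong\sigma_1$. If $\tau'\not\cong\tau$ is reduced and $\deg\tau'\ge\deg\tau$, then $J_{\tau'}(\sigma)=0$.
\end{lemma}
\begin{proof}
Let $\tau,\tau'$ be reduced of degrees $t\le t'$, and let $A$ be a quotient of a product $B$ of trivial representations. We claim that $J_{\tau'}(\tau*A)$ is a quotient of $A$ if $\tau'\cong\tau$, and zero otherwise. The terms of the Geometric Lemma are exact functors of $A$, indexed by the degree $j$ which $A$ contributes to $G_{t'}$. For $A=B$ and $j>0$, the term is filtered, as a representation of $G_{t'}$, by representations $\xi*\fo_k$ with $k\ge1$. By \eqref{E:red} it contributes nothing to $J_{\tau'}$, and the same follows for every quotient $A$. The term $j=0$ exists only if $t'=t$, and then it is $A\otimes\tau$. This proves the claim.

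Choose an embedding $\sigma\hra B*\tau$ with $B$ a product of trivial representations and $\tau$ irreducible of minimal degree. Then $\tau$ is reduced and $\tau*B^\natural\sra\sigma$, so $J_\tau(\sigma)$ is a non-zero quotient of $B^\natural$. An irreducible quotient $\sigma_1$ of $J_\tau(\sigma)$ is therefore saturated, and $\sigma\hra\sigma_1*\tau$.

For any pair $(\sigma_1,\tau)$ as in the statement, the claim gives surjections $\sigma_1\sra J_\tau(\tau*\sigma_1)\sra J_\tau(\sigma)\ne0$, which must be isomorphisms. It also gives the vanishing of $J_{\tau'}(\sigma)$. These two facts imply uniqueness.
\end{proof}

\section{The representations $\Pi_a$ and their endomorphisms}
We have $\Pi_a=S(X_a)$, where $X_a$ is the set of flags $0=V_0\subset\cdots\subset V_a=\Ff^{ad}$ with $\dim V_i=id$. Let $\ol X_a$ be the corresponding set over $\Fq$, with standard flag $x_a$. The fibers of the reduction map $X_a\ra\ol X_a$ are the orbits of the pro-$p$ group $K_a=1+\varpi\mt_{ad,ad}(\OO)$. So the $K_a$-fixed vectors of $\Pi_a$ are the functions on $\ol X_a$.

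Let $\zeta\in\GL_d(\Fq)$ be multiplication by a primitive $\ell$-th root of unity on $\mathbb F_{q^d}$. This root generates $\mathbb F_{q^d}$ over $\Fq$, so $\zeta$ acts irreducibly. Under the block diagonal $\ell$-group $C_a=\langle\zeta\rangle^a$, the space $\Fq^{ad}$ is thus a sum of $a$ pairwise non-isomorphic simple modules. Hence
\[\text{the fixed points of $C_a$ in $\ol X_a$ are the $a!$ flags $wx_a$, $w\in S_a$.}\]
All other orbits have cardinality divisible by $\ell$.

The Grassmannian $X_2$ carries a non-zero $G_{2d}$-invariant measure. All $K_2$-orbits have the same mass, which is non-zero since $K_2$ is pro-$p$. We normalize it to be $1$, so that the total mass is $\#\ol X_2=2$ in $\fl$. For $0<i<a$, let $E_i\in\ed(\Pi_a)$ be integration over all $V_i$ lying between $V_{i-1}$ and $V_{i+1}$. On functions on $\ol X_a$ it is the corresponding finite sum.

\begin{theorem}\label{T:end}
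There is an isomorphism of algebras $\fl[S_a]\ra\ed(\Pi_a)$ sending $1+s_i$ to $E_i$. The resulting action of $S_a$ satisfies
\begin{equation}\label{E:act}
(w\cdot\varphi)(x_a)=\varphi(wx_a)
\end{equation}
for every $C_a$-invariant function $\varphi$ on $\ol X_a$.
\end{theorem}
\begin{proof}
An endomorphism $\phi$ acts on the functions on $\ol X_a$ through a $\GL_{ad}(\Fq)$-invariant kernel:
\[(\phi\varphi)(x)=\sum_{y\in\ol X_a}\phi(x,y)\varphi(y).\]
If $\varphi$ and $x$ are fixed by $C_a$, the summand is constant on $C_a$-orbits, so only the fixed $y$ contribute. Thus $\phi$ induces an operator $\Br(\phi)$ on the functions on $S_ax_a\cong S_a$, viewed as a quotient of the $C_a$-invariant functions on $\ol X_a$. This operator commutes with left translations, so it is right translation by an element of $\fl[S_a]$. We obtain a morphism of algebras $\Br\colon\ed(\Pi_a)\ra\fl[S_a]$. It is surjective because $\Br(E_i)=1+s_i$, and $\dim\ed(\Pi_a)\le a!$ by \eqref{E:mult}. Its inverse has the required properties.
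\end{proof}

Put $\cF(\xi)=\ho(\xi,\Pi_a)$, a left $\fl[S_a]$-module. For a subrepresentation $\xi\subseteq\Pi_a$, let $\Ann(\xi)\subseteq\fl[S_a]$ be the left ideal of elements vanishing on $\xi$, and let $\widetilde\xi\supseteq\xi$ be the subrepresentation of all vectors killed by $\Ann(\xi)$.

\begin{prop}\label{P:sub}
The irreducible subrepresentations of $\Pi_a$ are, up to isomorphism, the $\Z(\lambda)$ with $\lambda$ an $\ell$-regular partition of $a$. If $L\subseteq\Pi_a$ is isomorphic to $\Z(\lambda)$, then $\fl[S_a]/\Ann(L)\cong D_\lambda$, and no constituent of $\widetilde L/L$ embeds in $\Pi_a$.
\end{prop}
\begin{proof}
For $\xi\subseteq\Pi_a$, left exactness and \eqref{E:mult} give
\[a!=\dim\cF(\Pi_a)\le\dim\cF(\Pi_a/\xi)+\dim\cF(\xi)\le\mult(\Pi_a/\xi)+\mult(\xi)=a!.\]
So $\cF(\xi)=\fl[S_a]/\Ann(\xi)$, and its dimension is $\mult(\xi)$. In particular $\cF(\xi)\ra\cF(\xi')$ is onto for $\xi'\subseteq\xi$. Hence $\cF(\xi)$ is filtered by the $\cF(L)$, where $L$ runs through the constituents of $\xi$.

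Let $L\subseteq\Pi_a$ be irreducible. Every non-zero element of $\cF(L)$ is an embedding, so it generates $\cF(L)$ by the above. Thus $\cF(L)$ is simple. Since $\Ann(\widetilde L)=\Ann(L)$, we have $\mult(\widetilde L/L)=0$, and no constituent of $\widetilde L/L$ embeds in $\Pi_a$. If $L'$ is irreducible and $\cF(L')\cong\cF(L)$, then some embedding $L'\hra\Pi_a$ is killed by $\Ann(L)$. It lands in $\widetilde L$, whence $L'\cong L$. As every simple module occurs in $\cF(\Pi_a)=\fl[S_a]$, the functor $\cF$ gives a bijection between the classes of irreducible subrepresentations of $\Pi_a$ and those of simple modules.

It remains to compare labels. If $s_i\in S_\mu$, the functions in $I_\mu$ do not depend on $V_i$, so $E_i$ acts on them by $2$ and $s_i$ by $1$. Hence $\cF(I_\mu)$ is a quotient of $M_\mu$, and $\cF(I_\mu)\cong M_\mu$ by \eqref{E:mult}. Suppose that $\cF(L)\cong D_\lambda$. Since $D_\lambda$ occurs in $M_\lambda$, the representation $L$ occurs in $I_\lambda$. By Lemma \ref{L:Z}, $L\cong\Z(\mu)$ with $\mu\ge\lambda$. Then $L$ occurs in $I_\mu$, so $D_\lambda$ occurs in $M_\mu$ and $\lambda\ge\mu$.
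\end{proof}

\section{The theta correspondence}
For $\pi$ and $\sigma$ of finite length and of degrees $n$ and $m$, we write
\[H(\pi,\sigma)=\ho(\omega_{n,m},\pi\otimes\sigma^\lor).\]
This is also the space of invariant linear forms on $\omega_{n,m}\otimes\pi^\lor\otimes\sigma$. Transposition of matrices gives a natural isomorphism
\begin{equation}\label{E:transp}
H(\pi,\sigma)\cong H(\sigma^\natural,\pi^\natural).
\end{equation}

\subsection{Geometry of $\mt_{n,m}$ and reduced parts}
In this subsection $n$ and $m$ are arbitrary.

\begin{prop}\label{P:adj}
Let $\tau\in\irr_t$ be reduced, and let $\pi_1$ and $\sigma$ have finite length and degrees $n-t$ and $m$. Then, naturally in $\sigma$,
\[H(\pi_1*\tau,\sigma)\cong H(\pi_1,J_{\nu^{n-m}\tau}(\sigma)).\]
\end{prop}
\begin{proof}
The left side is $\ho(J_\tau(\omega_{n,m}),\pi_1\otimes\sigma^\lor)$, where $J_\tau$ is taken with respect to $G_n$. Note that $\jac=\jac_{n-t,t}$ and $J_\tau$ only involve the action of $P_{n-t,t}$.

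Let $\Omega_j\subseteq\mt_{n,m}$ be the set of matrices whose last $t$ rows have rank $j$. Taking the image of this $t\times m$ block fibers $\Omega_j$ over $G_t/P_{j,t-j}$, and $P_{j,t-j}$ acts on the fiber through $G_j$. As a representation of $G_t$, the space $S(\Omega_j)$ is therefore of the form $\xi*\fo_{t-j}$. By \eqref{E:red}, $J_\tau(S(\Omega_j))=0$ for $j<t$. Hence the open stratum gives a surjection
\begin{equation}\label{E:surj}
J_\tau(S(\Omega_t))\sra J_\tau(\omega_{n,m}).
\end{equation}
If $t>m$, both sides of the proposition thus vanish, so let $t\le m$. In the case $n=m=t$, the source of \eqref{E:surj} is $J_\tau(S(G_t))\cong\tau^\lor$, and the target is non-zero by Theorem \ref{T:GJ}. So \eqref{E:surj} is bijective in that case.

In general, put $Q=P_{m-t,t}$ and
\[\Phi(f)(h)(x_1,x_2)=\int_{\mt_{n-t,t}}f\left(\begin{pmatrix}x_1&y\\0&x_2\end{pmatrix}h\right)\mathrm{d}y,\qquad h\in G_m.\]
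A change of variables shows that this defines a morphism
\[\Phi\colon\jac(\omega_{n,m})\ra\ind_Q^{G_m}(\omega_{n-t,m-t}\otimes\nu^{t-n}\omega_{t,t}),\]
where $\nu^{t-n}$ is a character of the factor $G_t$ of $Q$. Taking the kernel of the last $t$ rows fibers $\Omega_t$ over $G_m/Q$. The fiber consists of the above block matrices with $x_2\in G_t$, and the unipotent radical of $P_{n-t,t}$ acts simply transitively on their coordinate $y$. Hence $\Phi$ restricts to an isomorphism
\[\jac(S(\Omega_t))\cong\ind_Q^{G_m}(\omega_{n-t,m-t}\otimes\nu^{t-n}S(G_t)).\]
Now apply $(-\otimes\tau^\lor)_{G_t}$ for the subgroup $G_t\subseteq G_n$, which commutes with $\ind_Q^{G_m}$. By the case $n=m=t$, the composite of \eqref{E:surj} with the map induced by $\Phi$ is bijective. So \eqref{E:surj} is bijective, and
\[J_\tau(\omega_{n,m})\cong\ind_Q^{G_m}(\omega_{n-t,m-t}\otimes\nu^{t-n}\tau^\lor).\]
The modulus character of $Q$ is $\nu^t\otimes\nu^{t-m}$. By Frobenius reciprocity, $H(\pi_1*\tau,\sigma)$ is thus the space of $G_{n-t}\times Q$-invariant forms on
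\[\omega_{n-t,m-t}\otimes\pi_1^\lor\otimes(\nu^{-t}\otimes\nu^{m-n}\tau^\lor)\otimes\sigma.\]
This space is $H(\pi_1,J_{\nu^{n-m}\tau}(\sigma))$.
\end{proof}

\begin{corollary}\label{C:red}
Let $\pi\in\irr_n$ and $\sigma\in\irr_m$.
\begin{enumerate}
\item If $\Red(\sigma)\cong\nu^{n-m}\Red(\pi)$, then $H(\pi,\sigma)\cong H(\Sat(\pi),\Sat(\sigma))$.
\item If $n\equiv m\bmod d$ and $\Red(\sigma)\not\cong\Red(\pi)$, then $H(\pi,\sigma)=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $\pi\hra\pi_1*\tau$ and $\tau'*\sigma_1\sra\sigma$ as in Lemma \ref{L:dec}.

(1) By Proposition \ref{P:adj} and Lemma \ref{L:dec}, the space $H_0=H(\pi_1*\tau,\tau'*\sigma_1)$ is isomorphic to $H(\pi_1,\sigma_1)$ and equal to its subspace $H(\pi_1*\tau,\sigma)$. The hypothesis is symmetric in $\pi$ and $\sigma$, so by \eqref{E:transp} the space $H_0$ is also equal to its subspace $H(\pi,\tau'*\sigma_1)$. The intersection of these two subspaces is $H(\pi,\sigma)$.

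(2) By \eqref{E:transp} we may assume $\deg\tau\ge\deg\tau'$. Then $J_\tau(\sigma)=0$ by Lemma \ref{L:dec}. Since $\nu^{n-m}=1$, we get $H(\pi,\sigma)\subseteq H(\pi_1*\tau,\sigma)=0$.
\end{proof}

\subsection{Partial permutations}
In this subsection $n=ad$, $m=bd$ and $\omega=\omega_{n,m}$. Let $P\subseteq G_n$ and $Q\subseteq G_m$ be the standard parabolic subgroups of type $(d,\ldots,d)$. A sum of $d\times d$ blocks of $\mt_{n,m}$ which is stable under some $P_{d\alpha}\times Q$ has an invariant Haar measure, because $\nu^d=1$.

\begin{lemma}\label{L:orbits}
For every finite length representation $\xi$ of $G_n$,
\[\dim\ho(\omega,\xi\otimes\Pi_b)\le\sum_{r=0}^{\min(a,b)}\binom br\dim\ho(I_{(1^r,a-r)},\xi).\]
\end{lemma}
\begin{proof}
By Frobenius reciprocity the left side is $\dim\ho(\omega_Q,\xi)$. It is at most $\sum_\Omega\dim\ho(S(\Omega)_Q,\xi)$, where $\Omega$ runs through the $G_n\times Q$-orbits in $\mt_{n,m}$. Let $W_\bullet$ be the flag fixed by $Q$. The orbit of a matrix $x$ with kernel $U$ is determined by the integers
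\[k_i=\dim\,(U\cap W_i)/(U\cap W_{i-1})\in\{0,\ldots,d\},\qquad 1\le i\le b.\]
Let $P'\subseteq G_n$ be the stabilizer of the flag $xW_\bullet$. The matrices $x'$ with $x'W_\bullet=xW_\bullet$ form the single $Q$-orbit $xQ$, so $S(\Omega)_Q=\ind_{P'}^{G_n}(S(xQ)_Q)$.

Suppose that this is non-zero. Then the stabilizer $Q_x$ has trivial modulus character. It is open in $1+\mathfrak s$, where $\mathfrak s$ is the space of endomorphisms of $\Ff^m$ mapping each $W_j$ into $U\cap W_j$. Choose a basis adapted to $U$ and $W_\bullet$. If $k_i>0$, multiplying one basis vector in $(U\cap W_i)\setminus W_{i-1}$ by $\varpi$ defines an element of $Q_x$. It acts on $\mathfrak s$ by conjugation with determinant $\varpi^{(b-i+1)d-(k_1+\cdots+k_i)}$. So $d$ divides $k_1+\cdots+k_i$ whenever $k_i>0$, which means that every $k_i$ is $0$ or $d$.

For $r\le\min(a,b)$ there are $\binom br$ such orbits of rank $rd$. For each of them we may choose $x$ with $P'=P_{d(1^r,a-r)}$. Then $xQ$ is open in $\{x':x'W_j\subseteq xW_j\text{ for all }j\}$, whose Haar measure is $P'\times Q$-invariant. Hence $S(xQ)_Q$ is the trivial character of $P'$, and $S(\Omega)_Q\cong I_{(1^r,a-r)}$.
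\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
The first assertion is Theorem \ref{T:end}. Let $\mathcal A=\ho(\omega,\Pi_a\otimes\Pi_b)$. By Lemma \ref{L:orbits} and \eqref{E:mult},
\[\dim\mathcal A\le\sum_{r=0}^{\min(a,b)}\binom br\frac{a!}{(a-r)!}=\#\pp_{a,b}.\]
It therefore suffices to find an equivariant surjection $\beta$ from $\mathcal A$ onto the functions on $\pp_{a,b}$.

For $\gamma\in\mt_{n,m}(\Fq)$, let $f_\gamma$ be the characteristic function of the set of integral matrices reducing to $\gamma$. It is fixed by $K_a\times K_b$. For $T\in\mathcal A$ we may thus view $T(f_\gamma)$ as a function on $\ol X_a\times\ol X_b$, and
\begin{equation}\label{E:equiv}
T(f_{g\gamma h^{-1}})(gx,hy)=T(f_\gamma)(x,y),\qquad g\in\GL_n(\Fq),\ h\in\GL_m(\Fq).
\end{equation}
Define
\[\beta(T)(\gamma)=T(f_\gamma)(x_a,x_b),\qquad\gamma\in\pp_{a,b}.\]
If $\gamma$ is a partial permutation and $c\in C_a$, there is $c'\in C_b$ with $c\gamma c'^{-1}=\gamma$. By \eqref{E:equiv} the function $T(f_\gamma)(-,x_b)$ is then $C_a$-invariant. So \eqref{E:act} and \eqref{E:equiv} give, for $w\in S_a$,
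\[\beta(w\cdot T)(\gamma)=T(f_\gamma)(wx_a,x_b)=\beta(T)(w^{-1}\gamma).\]
In the same way $\beta(w'\cdot T)(\gamma)=\beta(T)(\gamma w')$ for $w'\in S_b$. Thus $\beta$ is equivariant.

For $0\le r\le\min(a,b)$, let $Y_r\subseteq\mt_{n,m}$ be the sum of the $d\times d$ blocks in the positions $(i,j)$ with $j-i\ge b-r$. It is stable under $P\times Q$, so
\[T_r(f)(gP,hQ)=\int_{Y_r}f(gyh^{-1})\,\mathrm{d}y\]
defines an element of $\mathcal A$. If $Y_r\cap\varpi\mt_{n,m}(\OO)$ is given volume $1$, then $\beta(T_r)$ is the characteristic function of $\pp_{a,b}\cap Y_r$. This set contains exactly one element of rank $r$ and none of larger rank. Since $S_a\times S_b$ is transitive on the elements of each rank, induction on $r$ shows that $\beta$ is surjective.
\end{proof}

\begin{corollary}\label{C:base}
For $\ell$-regular partitions $\lambda$ of $a$ and $\mu$ of $b$, we have $\dim H(\Z(\lambda),\Z(\mu))=d_{\lambda,\mu}$.
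\end{corollary}
\begin{proof}
Realize $\Z(\lambda)$ as $L\subseteq\Pi_a$ and $\Z(\mu)^\lor\cong\Z(\mu)$ as $L'\subseteq\Pi_b$. The elements of $\mathcal A$ killed by $\Ann(L)$ and $\Ann(L')$ are those with values in $\widetilde L\otimes\widetilde{L'}$. So Proposition \ref{P:sub} and Theorem \ref{T:A} give
\[\ho(\omega,\widetilde L\otimes\widetilde{L'})\cong\ho_{S_a\times S_b}(D_\lambda\otimes D_\mu,\fl[\pp_{a,b}]).\]
Both modules on the right are self-dual, so this space has dimension $d_{\lambda,\mu}$.

It remains to see that every $T$ on the left takes values in $L\otimes L'$. By Theorem \ref{T:GK}, an irreducible quotient of any $I_\alpha$ embeds in $\Pi_a$. No constituent of $\widetilde L/L$ does, so $\ho(\omega,(\widetilde L/L)\otimes\Pi_b)=0$ by Lemma \ref{L:orbits}. Hence $T$ takes values in $L\otimes\Pi_b$. After transposing, the same argument applies to $(\widetilde{L'}/L')\cc$ and shows that $T$ takes values in $\Pi_a\otimes L'$.
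\end{proof}

\subsection{The Fourier transform}
Fix a non-trivial smooth character $\psi\colon\Ff\ra\fl^\times$. The Fourier transform $\hat f(y)=\int f(x)\psi(\mathrm{tr}({}^txy))\,\mathrm{d}x$ is an isomorphism $\omega_{n,m}\cong(\nu^m\otimes\nu^{-n})\omega_{n,m}\cc$. With Theorem \ref{T:GK} it gives, for all $\pi\in\irr_n$ and $\sigma\in\irr_m$,
\begin{equation}\label{E:four}
H(\pi,\sigma)\cong H(\nu^m\pi^\lor,\nu^n\sigma^\lor).
\end{equation}

\begin{lemma}\label{L:stop}
If $\pi\in\irr_n$ and $\nu^n\pi^\lor$ are both saturated, then $\pi\cong\Z(\lambda)$ for an $\ell$-regular partition $\lambda$.
\end{lemma}
\begin{proof}
Let $\pi\hra\fo_{k_1}*\cdots*\fo_{k_s}$. The exact functor $\xi\mapsto\nu^{\deg\xi}\xi^\lor$ respects $*$ and sends the character $\nu^c$ of $G_1$ to $\nu^{1-c}$. It thus exchanges the letters $0$ and $1$. Applying Lemma \ref{L:letters} to both $\pi$ and $\nu^n\pi^\lor$, we find that these letters occur equally often, so $d$ divides every $k_i$. Hence $\pi$ embeds in $\Pi_{n/d}$, and Proposition \ref{P:sub} applies.
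\end{proof}

\subsection{Combining the steps}\label{S:final}
Let $n\equiv m\bmod d$, $\pi\in\irr_n$, $\pi'\in\irr_m$ and $\sigma=\pi'^\lor$. The skeleton $\sk(\pi,\pi')$ is given by the first of the following rules which applies.
\begin{enumerate}
\item If $\pi\cong\Z(\lambda)$ and $\sigma\cong\Z(\mu)$ with $\lambda$ and $\mu$ $\ell$-regular, it is $(\lambda,\mu)$.
\item If $\Red(\pi)\cong\Red(\sigma)$ has positive degree, it is $\sk(\Sat(\pi),\Sat(\sigma)^\lor)$.
\item If $\Red(\pi)\not\cong\Red(\sigma)$, it is $\emptyset$.
\item If $\pi$ and $\sigma$ are saturated, it is $\sk(\nu^m\pi^\lor,\nu^{-n}\pi'^\lor)$.
\end{enumerate}

\begin{rem}\label{R:dict}
These are the four rules of \cite[\S5.3]{Dro26}. Indeed, with $\rho=\nu^{(n-1)/2}$ and $t=\deg\Red(\pi)$, the representations denoted there by $\rho(\pi)$ and $\mathcal{R}ed_\rho(\pi)$ are $\nu^{t/2}\Sat(\pi)$ and $\nu^{(n-t)/2}\Red(\pi)$. Rule (4) is never reached if $d=1$, in particular if $\ell=2$.

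For the partition of $0$ we keep the definition \eqref{E:d}, so that $d_{0,\mu}$ is $1$ if $D_\mu$ is trivial and $0$ otherwise. The convention of \cite{Dro26} that $d_{0,\mu}=1$ for all $\mu$ cannot be retained, since $\omega_{0,m}$ is the trivial representation.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T:B}]
Rules (2) and (4) preserve $n-m$, so $\nu^n=\nu^m$ throughout. Rule (2) lowers $n+m$. Rule (4) cannot be used twice in a row, since by Lemma \ref{L:stop} rule (1) would then have applied in the first place. So the recursion terminates. Rules (2) and (4) preserve $\dim H(\pi,\sigma)$, by Corollary \ref{C:red}(1) and \eqref{E:four}. Rules (1) and (3) give its correct value, by Corollaries \ref{C:base} and \ref{C:red}(2).
\end{proof}

\subsection{The remaining ranks}
For $n\not\equiv m\bmod d$, the definition in \cite{Dro26} uses the same rules (2)--(4), while rule (1) is replaced by the value $0$. Corollary \ref{C:red}(1) and \eqref{E:four} show that rule (4), and rule (2) with the twist $\nu^{n-m}$ inserted, still preserve multiplicities. Theorem \ref{T:C} shows that no choice of twist repairs the formula. We do not determine all multiplicities in these ranks.

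\begin{proof}[Proof of Theorem \ref{T:C}]
(1) By \eqref{E:transp} we may assume $n<m$. Let $\eta\in\irr_n$ be a subrepresentation of $\fo_1*\cdots*\fo_1$, and let $\sigma$ be an irreducible subrepresentation of $\fo_{m-n}*\eta$. Then $\sigma$ is saturated. The representation $\pi=\nu^{m-n}\eta$ is reduced, because the only letter in its cuspidal support is $m-n\neq0$. So the reduced parts of $\pi$ and $\sigma$ have degrees $n$ and $0$. But Proposition \ref{P:adj} with $t=n$ gives
\[H(\pi,\sigma)\cong\ho(J_\eta(\sigma),\fo_{m-n})=\ho(\sigma,\fo_{m-n}*\eta)\ne0.\]

(2) Write $\mathbb P=\mathbb P^{m-1}(\Ff)$. The irreducibility of $\pi'$ is known, cf.\ \cite{SV}, and can be seen as follows. The unipotent radical $N$ of $P_{m-1,1}$ acts simply transitively on an affine chart of $\mathbb P$ and trivially on its complement. So the twisted coinvariants of $S(\mathbb P)$ for a non-trivial character of $N$ have dimension one. These characters are all conjugate. Hence $N$ acts trivially on all constituents but one, and those constituents are characters of $G_m$. The words of $S(\mathbb P)=\fo_1*\fo_{bd}$ arise by inserting a letter $0$ into $(1,\ldots,d)^b$. In the word of a character, each letter exceeds the previous one by $1$. As $d>1$, this happens only for the insertion at the front. So the constants are the only one-dimensional constituent, and $\pi'$ is irreducible.

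By Corollary \ref{C:base}, the $G_{ad}\times G_{bd}$-invariant distributions $T$ on $\mt_{ad,bd}$ form a space of dimension $d_{(a),(b)}=\min(a,b)+1$. For $f\in\omega_{n,m}$ and a line $l\in\mathbb P$, let $T'(f)(l)$ be the value of $T$ on the restriction of $f$ to
\[\{x:xl=0\}=\ho(\Ff^m/l,\Ff^n)\cong\mt_{ad,bd}.\]
This does not depend on the choice of a basis of $\Ff^m/l$, and defines $T'\in\ho(\omega_{n,m},\fo_n\otimes S(\mathbb P))$.

Suppose that all the functions $T'(f)$ are constant. Given $x\ne0$ with $xl=0$, choose a line $l'$ with $xl'\ne0$. For $f$ supported close enough to $x$ we get $T'(f)(l)=T'(f)(l')=0$. So $T$ is supported at $0$, and is a multiple of the Dirac distribution. The linear map sending $T$ to the image of $T'$ in $\ho(\omega_{n,m},\fo_n\otimes\pi')$ therefore has a kernel of dimension at most one.
\end{proof}

\begin{rem}
The smallest case of (1) can be checked by hand. Let $d>1$, $n=1$ and $m=2$. Sending $f$ to the function $x\mapsto\int_\Ff f(zx)\,\mathrm{d}z$ on $\Ff^2\setminus\{0\}$ gives a non-zero morphism $\omega_{1,2}\ra\pi\otimes\pi'$, where $\pi=\nu$ and $\pi'=\nu^{-1/2}\times\nu^{-1/2}$ are irreducible. Here $\pi$ is reduced, while $\pi'^\lor=\fo_1*\fo_1$ is saturated, so rule (3) returns $\emptyset$.
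\end{rem}

\end{document}
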